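\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Osc}{\mathcal O}

\begin{document}

\title[A short proof for maximal rough singular integrals]{A short proof of the weak $(1,1)$ estimate for maximal truncated rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 42B25}
\keywords{Maximal truncation, rough kernel, weak type $(1,1)$}

\begin{abstract}
Lai proved in 2025 that the maximal truncation of a homogeneous singular integral with angular part in $L\log L$ is of weak type $(1,1)$. We give a short proof of this theorem. A telescoping inequality reduces the supremum over truncations to local averages of linear sums. These are controlled by a single $L^2$ estimate, which follows from the theorems of Plancherel, Sobolev and Hardy--Littlewood. The only result on rough kernels that we assume is the 1956 $L^2$ bound of Calder\'on and Zygmund.
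\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $\Omega\in L^1(S^{d-1})$ be a nonzero function with
\begin{equation}\label{e:cancel}
\int_{S^{d-1}}\Omega\,d\sigma=0,
\end{equation}
where $\sigma$ is surface measure. Extend $\Omega$ to $\R^d\setminus\{0\}$ by $\Omega(x)=\Omega(x/|x|)$. We study the maximal truncated operator
\[
T_{\Omega,*}f(x)=\sup_{\epsilon>0}\Big|\int_{|x-y|>\epsilon}\frac{\Omega(x-y)}{|x-y|^d}f(y)\,dy\Big|
\]
when $\Omega\in L\log L(S^{d-1})$, that is, when
\[
A_\Omega=\int_{S^{d-1}}|\Omega|\Big(1+\log^+\frac{|\Omega|}{\|\Omega\|_1}\Big)d\sigma<\infty .
\]
For such $\Omega$, Calder\'on and Zygmund \cite{CZ56} showed that $T_{\Omega,*}$ is bounded on $L^p(\R^d)$, $1<p<\infty$. In particular,
\begin{equation}\label{e:L2}
\|T_{\Omega,*}f\|_2\lesssim A_\Omega\|f\|_2 .
\end{equation}
(For this form of the constant, normalize $\|\Omega\|_1=1$ and apply \cite[Section 5.2]{Gra14} to the odd and even parts of $\Omega$.) The case $p=1$ was settled by Lai \cite{Lai25}, and our purpose is to give a simpler proof of his theorem.

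\begin{theorem}[Lai]\label{t:main}
Let $d\ge2$ and let $\Omega\in L\log L(S^{d-1})$ satisfy \eqref{e:cancel}. Then for all $f\in L^1(\R^d)$ and $\lambda>0$,
\[
\lambda\,|\{x\in\R^d:T_{\Omega,*}f(x)>\lambda\}|\lesssim A_\Omega\|f\|_1 .
\]
\end{theorem}

The constant $\mathcal C_\Omega$ of \cite{Lai25} is at least $A_\Omega$, so this is the full statement proved there.

For the principal value operator, the weak $(1,1)$ bound in the plane is due to Christ and Rubio de Francia \cite{CR88} and, for $\Omega\in L^q$ with $q>1$, to Hofmann \cite{Hof88}. Both built on work of Christ \cite{Chr88}. Seeger \cite{See96} reached all dimensions by a microlocal decomposition. For $T_{\Omega,*}$, Honz\'ik \cite{Hon20} and Bhojak and Mohanty \cite{BM23} obtained estimates in spaces slightly smaller than $L^1$.

Lai's proof sorts dyadic cubes into generations by a recursion and applies the Rademacher--Menshov theorem, a scheme used for oscillatory integrals by Krause and Lacey \cite{KL20}. It then reproves Seeger's estimates with spatial cutoffs. The method has been extended in \cite{LX26,Wu26}. The simplest earlier proof known to us is that of Bhojak and Shrivastava \cite{BS26}, who also obtain jump and variation inequalities. They remove the recursion and are able to quote Seeger's estimates. They still need shifted dyadic grids, an exceptional set where many scales overlap, the Rademacher--Menshov theorem, and an interpolation between Seeger's $L^1$ and $L^2$ bounds.

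The proof below needs none of these four steps, and it quotes neither Seeger's estimates nor the weak $(1,1)$ bound of \cite{CR88} for the rough maximal function. It rests on two observations.

The first disposes of the supremum. Let $G_j$ be the contribution of the bad function at scale $2^j$, and sum \emph{from the small scales upwards}: $S_j=\sum_{i\le j}G_i$. Then
\[
\sup_l|S_l|^2\le2\sum_j|G_j|\,|S_j| .
\]
The $L^1$ norms of the $G_j$ are summable, and $|G_j|$ is dominated by an average at scale $2^j$. It therefore suffices to show that $|S_j|$ has small mean on each ball of radius comparable to $2^j$. This statement involves no supremum, and it involves only the Calder\'on--Zygmund cubes near the ball.

The second observation is that this local statement follows by duality from an $L^2$ bound for a maximal oscillation operator (Lemma \ref{l:osc}). To prove that bound we use Seeger's idea \cite{See96} of pairing a narrow cone in space with the frequencies almost orthogonal to it. On the dual side, however, the main term and the error can both be estimated in $L^2$. Sharp frequency cutoffs then suffice, and no kernel estimates or multiplier theorems are required.

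Several other ingredients are borrowed. The inequality displayed above is the discrete form of the classical bound $\sup|F|^2\le2\int|FF'|$, familiar from the study of spherical means \cite{Ste76}. Estimating the bad function in $L^2$ goes back to Fefferman \cite{Fef70}, and the splittings in Subsection \ref{s:bad} follow \cite{Chr88,CR88,See96}. Testing a sum over disjoint cubes against a maximal function is an argument of Fefferman and Stein \cite{FS71}. Localized forms of Seeger's estimate appear in \cite{CCDO17}, and related oscillation operators in \cite{LO20}. A variant of our treatment of sharp truncations is used in \cite{Wu26}.

\subsection*{Outline of the paper}
Section \ref{s:basic} reduces Theorem \ref{t:main} to a decay estimate for bounded kernels, Proposition \ref{p:decay}. Section \ref{s:decay} derives this estimate from Lemma \ref{l:osc}, which is proved in Section \ref{s:osc}.

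\subsection*{Notation}
The letter $C$ denotes constants depending only on $d$. We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The norm $\|\cdot\|_p$ is taken over $\R^d$ or $S^{d-1}$, according to the function. A set $E\subseteq\R^d$ has measure $|E|$ and indicator $\chi_E$, and $B(z,r)$ is the ball with center $z$ and radius $r$. A cube $Q$ has sidelength $l(Q)$, and $5Q$ is its concentric fivefold dilate. Finally, $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$.

\section{Proof of Theorem \ref{t:main}: standard reductions}\label{s:basic}

By homogeneity and sublinearity we may assume that $\|\Omega\|_1=1$ and $f\ge0$. Put $A=A_\Omega$, so that $A\ge1$. It is enough to prove
\begin{equation}\label{e:goal}
|\{T_{\Omega,*}f>CA\}|\lesssim\|f\|_1
\end{equation}
for some $C$, since we can then replace $f$ by $CAf/\lambda$.

The integral of $|\Omega(x)||x|^{-d}\chi_{\{|x|>\epsilon\}}$ over any ball of radius $r$ is at most $\log(1+2r/\epsilon)$. Hence, for an integrable function, all the truncated integrals converge absolutely outside one null set. Pointwise statements in this section are meant almost everywhere.

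\subsection{Calder\'on--Zygmund decomposition}
Let $\Q$ be the family of maximal dyadic cubes $Q$ on which the mean $f_Q$ of $f$ exceeds $1$. Set $b_Q=(f-f_Q)\chi_Q$, $b=\sum_{Q\in\Q}b_Q$ and $h=f-b$. As usual,
\begin{itemize}
\item[(cz-i)] $0\le h\le2^d$ and $\|h\|_1=\|f\|_1$;
\item[(cz-ii)] $\int b_Q=0$ and $\|b_Q\|_1\le2^{d+1}|Q|$;
\item[(cz-iii)] the cubes of $\Q$ are disjoint and $\sum_{Q\in\Q}|Q|\le\|f\|_1$.
\end{itemize}
Chebyshev's inequality, \eqref{e:L2} and (cz-i) give
\begin{equation}\label{e:good}
|\{T_{\Omega,*}h>A\}|\lesssim\|h\|_2^2\lesssim\|f\|_1 .
\end{equation}
This is the only use of \eqref{e:cancel}.

\subsection{Reduction to dyadic sums}
Fix a nonnegative $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\Z}\varphi(2^{-j}r)=1$ for $r>0$. For $\omega\in L^1(S^{d-1})$ define
\[
K_j^\omega(x)=\varphi(2^{-j}|x|)\frac{\omega(x/|x|)}{|x|^d},
\qquad
R_\omega b=\sup_{k\le l}\Big|\sum_{j=k}^lK_j^\omega*b\Big| .
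\]
These kernels satisfy
\begin{equation}\label{e:size}
\|K_j^\omega\|_1\lesssim\|\omega\|_1,
\qquad
|K_j^\omega|\lesssim2^{-jd}\|\omega\|_\infty\,\chi_{B(0,2^{j+1})}.
\end{equation}
If $2^{k-2}\le\epsilon<2^{k-1}$, then
\[
\Big|\frac{\Omega(x)}{|x|^d}\chi_{\{|x|>\epsilon\}}-\sum_{j\ge k}K_j^\Omega(x)\Big|
\le K_{k-2}^{|\Omega|}(x)+K_{k-1}^{|\Omega|}(x).
\]
Moreover $b=f-h\ge-2^d$, so $|b|\le b+2^{d+1}$. Therefore
\begin{equation}\label{e:pointwise}
T_{\Omega,*}b\le R_\Omega b+2\sup_jK_j^{|\Omega|}*|b|\le R_\Omega b+2R_{|\Omega|}b+C .
\end{equation}
In view of \eqref{e:good} and \eqref{e:pointwise}, the estimate \eqref{e:goal} will follow from
\begin{equation}\label{e:bad}
|\{R_\omega b>2A\}|\lesssim\|f\|_1\qquad\text{for }\omega=\Omega\text{ and }\omega=|\Omega| .
\end{equation}

\subsection{Estimates for the bad function}\label{s:bad}
For $m\in\Z$, let $\Q_m=\{Q\in\Q:l(Q)=2^m\}$ and $b_m=\sum_{Q\in\Q_m}b_Q$. By (cz-ii) and (cz-iii),
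\begin{equation}\label{e:mass}
\sum_{m\in\Z}\|b_m\|_1\lesssim\|f\|_1 .
\end{equation}
The main estimate is the following.

\begin{proposition}\label{p:decay}
For every $\omega\in L^\infty(S^{d-1})$ and every integer $s\ge1$,
\[
\Big\|\sup_{k\le l}\Big|\sum_{j=k}^lK_j^\omega*b_{j-s}\Big|\Big\|_2\lesssim2^{-s/6}\|\omega\|_\infty\|f\|_1^{1/2}.
\]
\end{proposition}

We postpone its proof to Section \ref{s:decay} and deduce \eqref{e:bad}. Let $\omega$ be $\Omega$ or $|\Omega|$, and put $\omega^{(s)}=\omega\chi_{\{|\omega|\le2^{s/12}\}}$. The set $E=\bigcup_{Q\in\Q}5Q$ has measure at most $5^d\|f\|_1$, and $K_j^\omega*b_{j-s}$ vanishes outside $E$ when $s\le0$. So outside $E$ we have $R_\omega b\le I+II$, where
\[
I=\sum_{s\ge1}\sum_{j\in\Z}\big|K_j^{\omega-\omega^{(s)}}*b_{j-s}\big|,
\qquad
II=\sum_{s\ge1}\sup_{k\le l}\Big|\sum_{j=k}^lK_j^{\omega^{(s)}}*b_{j-s}\Big| .
\]
By \eqref{e:size} and \eqref{e:mass},
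\[
\|I\|_1\lesssim\|f\|_1\int_{S^{d-1}}|\Omega|\cdot\#\{s\ge1:2^{s/12}<|\Omega|\}\,d\sigma\lesssim A\|f\|_1 .
\]
By Proposition \ref{p:decay},
\[
\|II\|_2\lesssim\sum_{s\ge1}2^{-s/6}2^{s/12}\|f\|_1^{1/2}\lesssim\|f\|_1^{1/2}.
\]
Since $A\ge1$, Chebyshev's inequality gives
\[
|\{R_\omega b>2A\}|\le|E|+A^{-1}\|I\|_1+A^{-2}\|II\|_2^2\lesssim\|f\|_1 .
\]
This is \eqref{e:bad}, so Theorem \ref{t:main} follows from Proposition \ref{p:decay}.

\section{Proof of Proposition \ref{p:decay}}\label{s:decay}

\subsection{Two lemmas}

\begin{lemma}\label{l:tel}
Let $(G_j)_{j\in\Z}$ be an absolutely summable sequence of complex numbers, and let $S_j=\sum_{i\le j}G_i$. Then
\[
\sup_l|S_l|^2\le2\sum_{j\in\Z}|G_j|\,|S_j| .
\]
\end{lemma}

\begin{proof}
Since $S_{j-1}=S_j-G_j$, we have
\[
|S_j|^2-|S_{j-1}|^2=2\operatorname{Re}(\overline{G_j}S_j)-|G_j|^2\le2|G_j|\,|S_j| .
\]
Sum over $j\le l$, and use that $S_j\to0$ as $j\to-\infty$.
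\end{proof}

For $\omega\in L^\infty(S^{d-1})$ and $u\in L^2(\R^d)$, the function $K_j^\omega*u$ is continuous, being a convolution of two $L^2$ functions. We measure its oscillation at scale $2^{j-s}$ by
\[
\Osc_s^\omega u(x)=\sup_{j\in\Z}\ \sup_{y\in[-1,1]^d}\big|K_j^\omega*u(x+2^{j-s}y)-K_j^\omega*u(x)\big| .
\]

\begin{lemma}\label{l:osc}
For all $\omega\in L^\infty(S^{d-1})$, $u\in L^2(\R^d)$ and $s\ge1$,
\[
\|\Osc_s^\omega u\|_2\lesssim2^{-s/3}\|\omega\|_\infty\|u\|_2 .
\]
\end{lemma}

This lemma is proved in Section \ref{s:osc}. We now use it to prove the proposition.

\subsection{Removing the supremum}
Fix $s\ge1$, assume that $\|\omega\|_\infty=1$, and put
\[
G_j=K_j^\omega*b_{j-s},\qquad S_j=\sum_{i\le j}G_i .
\]
By \eqref{e:size} and \eqref{e:mass}, $\sum_j\|G_j\|_1<\infty$. Thus the series converges absolutely, both in $L^1$ and almost everywhere. We claim that
\begin{equation}\label{e:local}
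2^{-jd}\int_{B(z,2^{j+1})}|S_j(x)|\,dx\lesssim2^{-s/3}
\qquad\text{for all }j\in\Z,\ z\in\R^d .
\end{equation}
Given this claim, Lemma \ref{l:tel}, Tonelli's theorem, \eqref{e:size} and \eqref{e:mass} yield
\begin{align*}
\int\sup_l|S_l|^2
&\le2\sum_j\int|b_{j-s}(z)|\int|K_j^\omega(x-z)|\,|S_j(x)|\,dx\,dz\\
&\lesssim2^{-s/3}\sum_j\|b_{j-s}\|_1\lesssim2^{-s/3}\|f\|_1 .
\end{align*}
Since $\sum_{j=k}^lG_j=S_l-S_{k-1}$, this is the assertion of Proposition \ref{p:decay}.

\subsection{Proof of claim \eqref{e:local}}
Fix $j$ and $z$, and write $B=B(z,2^{j+1})$. Choose $u$ with $|u|\le\chi_B$ and $\int_B|S_j|=\int S_ju$. With $\tilde\omega(\theta)=\omega(-\theta)$, Fubini's theorem gives
\begin{equation}\label{e:dual}
\int_B|S_j|=\sum_{i\le j}\sum_{Q\in\Q_{i-s}}\int b_Q(y)\,K_i^{\tilde\omega}*u(y)\,dy .
\end{equation}
For $i\le j$, the function $K_i^{\tilde\omega}*u$ vanishes outside $B(z,2^{j+2})$. So only cubes contained in $B^*=B(z,(4+\sqrt d)2^j)$ contribute to \eqref{e:dual}.

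Let $Q\in\Q_{i-s}$ and $x\in Q$. As $b_Q$ has integral zero, we may subtract the constant $K_i^{\tilde\omega}*u(x)$ from $K_i^{\tilde\omega}*u(y)$. Every $y\in Q$ lies in $x+2^{i-s}[-1,1]^d$, and hence
\[
\Big|\int b_Q(y)\,K_i^{\tilde\omega}*u(y)\,dy\Big|\le\|b_Q\|_1\,\Osc_s^{\tilde\omega}u(x)\lesssim|Q|\,\Osc_s^{\tilde\omega}u(x).
\]
Averaging over $x\in Q$ bounds the left side by $C\int_Q\Osc_s^{\tilde\omega}u$. The cubes are disjoint, and each occurs at most once in \eqref{e:dual}. By the Cauchy--Schwarz inequality and Lemma \ref{l:osc},
\[
\int_B|S_j|\lesssim\int_{B^*}\Osc_s^{\tilde\omega}u\lesssim|B^*|^{1/2}\,2^{-s/3}\|u\|_2\lesssim2^{-s/3}2^{jd}.
\]
This proves \eqref{e:local}. \qed

\section{Proof of Lemma \ref{l:osc}}\label{s:osc}

\subsection{Decomposition in directions}
Assume that $\|\omega\|_\infty=1$ and set $\delta=2^{-2s/3}$, so that $2^{-s}\le\delta<1$. For $\nu\in S^{d-1}$, the cap $\{\theta\in S^{d-1}:|\theta-\nu|<\delta\}$ has measure $c_\delta\approx\delta^{d-1}$, which does not depend on $\nu$. Put $\omega_\nu(\theta)=c_\delta^{-1}\omega(\theta)\chi_{\{|\theta-\nu|<\delta\}}$. Then
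\begin{equation}\label{e:caps}
\omega=\int_{S^{d-1}}\omega_\nu\,d\sigma(\nu),\qquad\|\omega_\nu\|_1\le1,\qquad\|\omega_\nu\|_\infty\lesssim\delta^{1-d}.
\end{equation}
Define an orthogonal projection $P_\nu$ on $L^2(\R^d)$ by
\[
\widehat{P_\nu u}=\chi_{\Gamma_\nu}\widehat u,\qquad\Gamma_\nu=\{\xi\in\R^d:|\xi\cdot\nu|\le2\delta|\xi|\}.
\]
For fixed $\xi\ne0$, the directions $\nu$ with $\xi\in\Gamma_\nu$ form an equatorial band of measure at most $C\delta$. By Plancherel's theorem,
\begin{equation}\label{e:band}
\int_{S^{d-1}}\|P_\nu u\|_2^2\,d\sigma(\nu)\lesssim\delta\|u\|_2^2 .
\end{equation}
We shall prove, uniformly in $\nu$, that
\begin{align}
\|\Osc_s^{\omega_\nu}w\|_2&\lesssim\|w\|_2&&\text{for all }w\in L^2(\R^d),\label{e:near}\\
\|\Osc_s^{\omega_\nu}w\|_2&\lesssim2^{-s}\delta^{-1}\|w\|_2&&\text{if in addition }\widehat w=0\text{ on }\Gamma_\nu.\label{e:far}
\end{align}

These two bounds imply the lemma. Indeed, \eqref{e:caps} gives $\Osc_s^\omega u\le\int\Osc_s^{\omega_\nu}u\,d\sigma(\nu)$. The integrand is measurable, being a supremum of continuous functions of $(\nu,x)$. Apply \eqref{e:near} to $P_\nu u$ and \eqref{e:far} to $u-P_\nu u$. By Minkowski's inequality, the Cauchy--Schwarz inequality and \eqref{e:band},
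\[
\|\Osc_s^\omega u\|_2\lesssim\int_{S^{d-1}}\big(\|P_\nu u\|_2+2^{-s}\delta^{-1}\|u\|_2\big)\,d\sigma(\nu)
\lesssim\big(\delta^{1/2}+2^{-s}\delta^{-1}\big)\|u\|_2 ,
\]
and $\delta^{1/2}=2^{-s}\delta^{-1}=2^{-s/3}$.

\subsection{Proof of \eqref{e:near}}
Let $U$ be the solid ellipsoid centered at the origin with semiaxis $1$ along $\nu$ and semiaxes $\delta$ orthogonal to $\nu$. The support of $K_j^{\omega_\nu}$ lies in $C2^jU$. So does the cube $2^{j-s}[-1,1]^d$, because $2^{-s}\le\delta$. By \eqref{e:size} and \eqref{e:caps}, we have $|K_j^{\omega_\nu}|\lesssim2^{-jd}\delta^{1-d}\approx|2^jU|^{-1}$. Estimating the two terms of the oscillation separately, we obtain
\[
\Osc_s^{\omega_\nu}w(x)\lesssim\sup_{r>0}\frac1{|rU|}\int_{x+rU}|w| .
\]
A linear change of variables taking $U$ to the unit ball turns the right side into the Hardy--Littlewood maximal function. The two operators thus have the same norm on $L^2$, whatever $\nu$ and $\delta$ are. This proves \eqref{e:near}.

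\subsection{Proof of \eqref{e:far}}
In polar coordinates,
\[
\widehat{K_j^{\omega_\nu}}(\xi)=\int_{S^{d-1}}\omega_\nu(\theta)\,\psi(2^j\theta\cdot\xi)\,d\sigma(\theta),
\qquad\psi(t)=\int_0^\infty e^{-irt}\varphi(r)\frac{dr}r ,
\]
and $\psi$ is a Schwartz function. If $\xi\notin\Gamma_\nu$ and $|\theta-\nu|<\delta$, then $|\theta\cdot\xi|\ge\delta|\xi|$. Since $\|\omega_\nu\|_1\le1$ and $\widehat w=0$ on $\Gamma_\nu$, the functions $F_j=K_j^{\omega_\nu}*w$ satisfy
\begin{equation}\label{e:fourier}
|\widehat{F_j}(\xi)|\lesssim(1+2^j\delta|\xi|)^{-d-2}\,|\widehat w(\xi)| .
\end{equation}
In particular $F_j\in W^{d+1,2}(\R^d)\subseteq C^1(\R^d)$. For any $F$ in this Sobolev space, the mean value theorem and the embedding $W^{d,2}\subseteq L^\infty$ on the cube, applied to $\nabla F$, give
\[
\sup_{y\in[-1,1]^d}|F(y)-F(0)|^2\lesssim\sum_{1\le|\alpha|\le d+1}\int_{[-1,1]^d}|\partial^\alpha F(y)|^2\,dy .
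\]
Take $F(y)=F_j(x+2^{j-s}y)$, bound the supremum over $j$ by the sum over $j$, and integrate in $x$. Using Plancherel's theorem, \eqref{e:fourier} and $2^{-s}\delta^{-1}\le1$, we find
\begin{align*}
\|\Osc_s^{\omega_\nu}w\|_2^2
&\lesssim\sum_{n=1}^{d+1}\sum_{j\in\Z}\int(2^{j-s}|\xi|)^{2n}\,|\widehat{F_j}(\xi)|^2\,d\xi\\
&\lesssim(2^{-s}\delta^{-1})^2\sum_{n=1}^{d+1}\int\sum_{j\in\Z}\frac{(2^j\delta|\xi|)^{2n}}{(1+2^j\delta|\xi|)^{2d+4}}\,|\widehat w(\xi)|^2\,d\xi .
\end{align*}
The fraction is at most $\min\{(2^j\delta|\xi|)^2,(2^j\delta|\xi|)^{-2}\}$, so its sum over $j$ is bounded by an absolute constant. This proves \eqref{e:far}, and with it Lemma \ref{l:osc}, Proposition \ref{p:decay} and Theorem \ref{t:main}. \qed

\end{document}
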